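\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}

\title[Jordan property for open ruled varieties]{A short proof of the Jordan property for automorphism groups of open ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a smooth projective variety without rational curves over an algebraically closed field of characteristic zero. Bandman and Zarhin showed that $\Aut(W)$ is strongly Jordan for every quasiprojective variety $W$ birational to $A\times\BP^1$. We give a short proof, based on a computation with divisors on an abelian variety. It does not compactify $W$, and it uses neither the minimal model program nor the Jordan property of automorphism groups of projective varieties.
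\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We fix an algebraically closed ground field $k$ of characteristic zero. Varieties are irreducible and separated, and points are $k$-points unless another field is named. The groups of biregular and of birational automorphisms of a variety $X$ are denoted by $\Aut(X)$ and $\Bir(X)$.

The first of the following two notions is due to Popov \cite{Po}. For the second, see \cite{BZ2}.

\begin{defn}
A group is {\sl Jordan} if there is a constant $J$ such that each of its finite subgroups has a normal abelian subgroup of index at most $J$. It is {\sl strongly Jordan} if, in addition, there is a constant $r$ such that each of its finite abelian subgroups can be generated by $r$ elements.
\end{defn}

The model example is $\GL(n,k)$, by Jordan's theorem. The group $\Aut(X)$ is Jordan for all surfaces \cite{Po,Za2,BZ1} and, by a theorem of Meng and Zhang \cite{MZ}, for all projective varieties. Using the minimal model program, Prokhorov and Shramov \cite{PS} proved that $\Bir(X)$ is Jordan when $X$ is not uniruled. In contrast, Zarhin \cite{Za1} showed that $\Bir(A\times\BP^1)$ is not Jordan when $A$ is a nonzero abelian variety. Bandman and Zarhin found that this failure disappears for biregular automorphisms, even of open varieties.

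\begin{defn}[\cite{BZ2}]
A {\sl rigid} variety is a smooth projective variety on which there is no rational curve.
\end{defn}

\begin{theorem}\label{main}
If $A$ is rigid and $W$ is a variety birational to $A\times\BP^1$, then $\Aut(W)$ is strongly Jordan.
\end{theorem}

For quasiprojective $W$ this is \cite[Theorem 1.5]{BZ2}. The proof given there, the only earlier one known to us, compactifies $W$ and distinguishes cases according to the number of punctures of the generic fiber over $A$ and the number of their Galois orbits. Some cases are reduced to the theorem of Prokhorov and Shramov. In the others one builds a $\BP^1$-bundle, extends the automorphisms to it, forms a Rosenlicht quotient and applies the theorem of Meng and Zhang.

The proof below needs neither these two theorems nor these constructions, and the punctures play no role in it. We pull $W$ back to an abelian variety $B$ on which the automorphisms induce a {\sl dense} group of translations. An automorphism over $B$ of finite order greater than $2$ takes the form $t\mapsto\zeta t$ in a suitable fiber coordinate $t$. The vertical part of the divisor of $t$ is a divisor $D$ on $B$. Two identities for M\"obius transformations show that our translations preserve the class of $D$ up to sign, and then by density all translations preserve it. So the theta group of $D$ is commutative, and this produces the abelian subgroups we need.

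\begin{remark}
Several ideas are borrowed. The action of $\Aut(W)$ on $A$, and the use of orbits of an abelian variety acting on $A$, come from \cite{BZ2}. Commutative theta groups were used in the same way by Zarhin \cite[Section 4]{Za2} for projective elliptic ruled surfaces, where the degree of the line bundle is controlled by results of Maruyama \cite{Ma}. Lemma \ref{key} is an analogue, for open varieties, of the familiar fact that a bundle $\BP(\mathcal O\oplus L)$ over a projective base determines $L$ up to inversion. The count of centralizers in Proposition \ref{finite} is Klyachko's \cite[Lemma 2.8]{PS}, and the diagonalization step there is a variant of the case $n=2$ of \cite[Theorem 3.4]{BZ2}. Apart from the standard facts listed in Section \ref{prelim}, everything is proved here.
\end{remark}

After the preliminaries, Section \ref{admissible} treats families of rational curves over an abelian variety. Theorem \ref{main} is reduced to that situation in Section \ref{final}.

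\section{Preliminaries}\label{prelim}

Linear equivalence of divisors is written $\sim$, and $D\le D'$ means that $D'-D$ is effective. The translation by a point $x$ of an abelian variety is $T_x$. For a projective variety $A$, the identity component of $\Aut(A)$ is $\Aut^0(A)$. We use four standard facts.

\begin{itemize}
\item[\bf (F1)] Let $A$ be rigid. Rational maps from smooth varieties to $A$ are morphisms \cite[Corollary 1.44]{De}. The group $\Aut^0(A)$ is an abelian variety. (Otherwise it contains $\BG_a$ or $\BG_m$ by Chevalley's theorem \cite{Co}, and the closure of a nontrivial orbit is a rational curve.)

\item[\bf (F2)] For a smooth projective variety $A$ there is a constant $\ell$ such that $[G:G\cap\Aut^0(A)]\le\ell$ for all finite subgroups $G\subset\Aut(A)$; see \cite[Lemma 2.5]{MZ}. (The image of $G$ in $\GL(\mathrm{NS}(A)\otimes\mathbb Q)$ has bounded order by Minkowski's theorem, and the stabilizer of an ample class in $\Aut(A)$ has finitely many components.)

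\item[\bf (F3)] If $\K$ is a field of characteristic zero, a finite subgroup of $\PGL(2,\K)$ is cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ (Klein; see \cite{Be}). So it can be generated by two elements, and if its order exceeds $60$, it has a characteristic cyclic subgroup of order greater than $2$.

\item[\bf (F4)] Let $B$ be an abelian variety of dimension $n$; see \cite[Sections 6, 8, 23]{Mu}. Then $2B=B$, and every finite subgroup of $B$ can be generated by $2n$ elements. For a divisor $D$ on $B$, the set
$$H(D)=\{x\in B\mid T_x^*D\sim D\}$$
is a closed subgroup. If $H(D)=B$, the theta group of $D$ is commutative, its commutator pairing being a morphism $B\times B\to\BG_m$. Explicitly, if $\dv f=T_x^*D-D$ and $\dv f'=T_y^*D-D$, then in this case
$$f\cdot T_x^*f'=f'\cdot T_y^*f.$$
\end{itemize}

We call a morphism $q:V\to S$ {\sl standard over} an open set $U\subset S$ if $q^{-1}(U)$ is isomorphic over $U$ to an open subscheme of $U\times\BP^1$ that maps onto $U$. This property is preserved by base change.

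\section{Admissible actions and related divisors}\label{admissible}

Let $B$ be an abelian variety of dimension $n\ge0$, put $\K=k(B)$, and let $q:V\to B$ be a separated morphism of finite type. An action of a group $\Gamma$ on the $k$-scheme $V$, not necessarily faithful, is {\sl admissible} if
\begin{itemize}
\item there is a homomorphism $\Gamma\to B$, $\gamma\mapsto\bar\gamma$, with Zariski dense image $\bar\Gamma$, such that $q\circ\gamma=T_{\bar\gamma}\circ q$ for all $\gamma\in\Gamma$;
\item $q$ is standard over some nonempty open set $U\subset B$.
\end{itemize}
We fix an admissible action and record its first properties.

\begin{description}
\item[a] The sets $U+\bar\gamma$ cover $B$, because $x-U$ meets $\bar\Gamma$ for every $x\in B$. Applying $\gamma$, we see that $q$ is standard over each of them. Hence $q$ is smooth and surjective, with irreducible fibers. It follows that $V$ is a smooth variety and that {\sl the pullback $q^*P$ of every prime divisor $P\subset B$ is a prime divisor}.

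\item[b] For $h\in k(V)^*$ we can therefore define a divisor on $B$ by
$$\delta(h)=\sum_P\ord_{q^*P}(h)\,P.$$
The map $\delta$ is a homomorphism, and
\begin{equation}\label{delta}
\delta(f)=\dv f\quad(f\in\K^*),\qquad
\delta(\gamma^*h)=T_{\bar\gamma}^*\,\delta(h)\quad(\gamma\in\Gamma).
\end{equation}

\item[c] We have $k(V)=\K(t)$ for some $t$. Any such $t$ is called a {\sl coordinate}. It is {\sl diagonal} if $\sigma^*t=\zeta t$ for some $\sigma\in\Gamma$ with $\bar\sigma=0$ and some $\zeta\in k^*$, $\zeta\ne1$. In that case $1/t$ is diagonal, and so is $\gamma^*t$ for every $\gamma\in\Gamma$ (use $\gamma^{-1}\sigma\gamma$).
\end{description}

\begin{lemma}\label{key}
If $s$ and $t$ are diagonal coordinates, then $\delta(s)\sim\pm\delta(t)$.
\end{lemma}

\begin{proof}
Take $\sigma$ and $\zeta$ for $t$ as in {\bf c}, and let $h=\alpha t+\beta\ne0$ with $\alpha,\beta\in\K$. Both $\alpha t$ and $\beta$ are $k$-linear combinations of $h$ and $\sigma^*h=\zeta\alpha t+\beta$. Since $\delta(\sigma^*h)=\delta(h)$ by \eqref{delta}, we get
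\begin{equation}\label{terms}
\delta(\alpha t+\beta)\le\delta(\alpha t)\ \text{ if }\alpha\ne0,\qquad
\delta(\alpha t+\beta)\le\delta(\beta)\ \text{ if }\beta\ne0.
\end{equation}
The same holds with $s$ in place of $t$.

Write $s=(at+b)/(ct+d)$ with $a,b,c,d\in\K$ and $\Delta=ad-bc\ne0$. Replacing $s$ by $1/s$ if necessary, we may assume that $ad\ne0$. Apply \eqref{terms} to the four factors on the right of the identities
$$\Delta t=(ds-b)(ct+d),\qquad \Delta s=(a-cs)(at+b).$$
This gives $\delta(\Delta t)\le\delta(d^2s)$ and $\delta(\Delta s)\le\delta(a^2t)$, that is,
$$\dv(\Delta/d^2)\ \le\ \delta(s)-\delta(t)\ \le\ \dv(a^2/\Delta).$$
The outer terms differ by an effective principal divisor, which is zero because $B$ is projective. So both inequalities are equalities, and $\delta(s)\sim\delta(t)$.
\end{proof}

\begin{lemma}\label{commute}
Let $t$ be a diagonal coordinate. If $g_1,g_2\in\Gamma$ satisfy $g_i^*t=f_it$ with $f_i\in\K^*$, then $g_1$ and $g_2$ commute as automorphisms of $V$.
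\end{lemma}

\begin{proof}
Put $D=\delta(t)$. For every $\gamma\in\Gamma$, Lemma \ref{key} gives $T_{\bar\gamma}^*D=\delta(\gamma^*t)\sim\pm D$, whence $2\bar\gamma\in H(D)$. As $H(D)$ is closed and $2\bar\Gamma$ is dense in $2B=B$, we conclude that $H(D)=B$.

By \eqref{delta}, $\dv f_i=T_{\bar g_i}^*D-D$. Hence, by (F4),
$$g_1^*g_2^*t=(f_1\cdot T_{\bar g_1}^*f_2)\,t=(f_2\cdot T_{\bar g_2}^*f_1)\,t=g_2^*g_1^*t.$$
The maps $g_1^*$ and $g_2^*$ also commute on $\K$, where they are induced by translations. So they commute on $\K(t)=k(V)$.
\end{proof}

\begin{proposition}\label{finite}
Let $G\subset\Gamma$ be a finite subgroup acting faithfully on $V$. Then $G$ can be generated by $2n+2$ elements, and it has an abelian subgroup of index at most $60^{2n+2}$.
\end{proposition}

\begin{proof}
The subgroup $N=\{g\in G\mid\bar g=0\}$ embeds in $\Aut(k(V)/\K)\cong\PGL(2,\K)$, and $G/N$ embeds in $B$. By (F3) and (F4), $G$ can be generated by $2n+2$ elements.

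Suppose that $|N|\le60$. Since $G/N$ is abelian, the conjugates of an element $g\in G$ lie in $gN$, so its centralizer has index at most $60$. The center of $G$ is the intersection of the centralizers of $2n+2$ generators. Its index is therefore at most $60^{2n+2}$.

Suppose that $|N|>60$. By (F3), $N$ contains a cyclic subgroup $\langle\sigma\rangle$ of order $m>2$ that is normal in $G$. Represent $\sigma^*$ by a matrix $M\in\GL(2,\K)$. Over an algebraic closure of $\K$ its eigenvalues are $\lambda$ and $\zeta\lambda$, where $\zeta\in k$ is a primitive $m$th root of unity. The trace $(1+\zeta)\lambda$ lies in $\K$ and $\zeta\ne-1$, so $\lambda\in\K$. Thus $M$ is diagonalizable over $\K$, and there is a coordinate $t$ with $\sigma^*t=\zeta t$.

Let $g\in G$, and write $g\sigma=\sigma^jg$. Then $\sigma^*(g^*t)=\zeta^jg^*t$. Being a coordinate, $g^*t$ has one zero and one pole on $\BP^1_{\K}$. These two $\K$-points are fixed by $\sigma$, so they are $t=0$ and $t=\infty$ in some order. Hence $g^*t\in\K^*t^{\varepsilon(g)}$, where $\varepsilon:G\to\{\pm1\}$ is a homomorphism. Its kernel has index at most $2$, and is abelian by Lemma \ref{commute}.
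\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Automorphisms of $W$ restrict faithfully to its smooth locus, so we may take $W$ smooth. Fix a birational map from $W$ to $A\times\BP^1$.

\smallskip
{\bf Step 1. The action on $A$.}
By (F1), the first projection gives a dominant morphism $p:W\to A$. Its generic fiber is a smooth curve birational to $\BP^1_{k(A)}$ over $k(A)$, hence an open subscheme of $\BP^1_{k(A)}$. Spreading out this open immersion, we find a nonempty open set $U_A\subset A$, contained in $p(W)$, over which $p$ is standard.

For $g\in\Aut(W)$, view $p\circ g$ as a rational map from $A\times\BP^1$ to $A$. It is a morphism by (F1), and it is constant on each curve $\{a\}\times\BP^1$ since $A$ is rigid. So $p\circ g=\bar g\circ p$ for a unique morphism $\bar g:A\to A$. By uniqueness, $g\mapsto\bar g$ is a homomorphism $\Aut(W)\to\Aut(A)$. Let $R$ be its image.

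\smallskip
{\bf Step 2. The abelian variety $B$.}
Let $Z$ be the Zariski closure of the subgroup $R\cap\Aut^0(A)$ in $\Aut^0(A)$, and let $B$ be the identity component of $Z$. By (F1), $B$ is an abelian variety. With $\ell$ as in (F2), put
$$\Gamma=\{g\in\Aut(W)\mid\bar g\in B\},\qquad n=\dim B,\qquad C=\ell\cdot[Z:B].$$
The image $R\cap B$ of $\Gamma$ is dense in $B$, because $B$ is open in $Z$.

Now let $F\subset\Aut(W)$ be any finite subgroup, $\bar F$ its image in $\Aut(A)$, and $G=F\cap\Gamma$. Since $\bar F\cap\Aut^0(A)\subset Z$, we have $[F:G]=[\bar F:\bar F\cap B]\le C$.

\smallskip
{\bf Step 3. Pulling back to $B$.}
Each nontrivial element of $G$ fixes only a proper closed subset of $W$, so some point $w\in p^{-1}(U_A)$ has trivial stabilizer in $G$. Consider the orbit map $o:B\to A$, $x\mapsto x(p(w))$, and the fiber product
$$V=W\times_AB=\{(v,x)\mid p(v)=o(x)\},\qquad q(v,x)=x.$$
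The group $\Gamma$ acts on $V$ by $\gamma(v,x)=(\gamma(v),\bar\gamma+x)$. The morphism $q$ is standard over the open set $o^{-1}(U_A)$, which contains $0$. So the action is admissible. Moreover, $G$ acts faithfully on $V$, since the point $(w,0)$ has trivial stabilizer in $G$.

By Proposition \ref{finite}, $F$ can be generated by $2n+2+C$ elements and has an abelian subgroup of index at most $I=60^{2n+2}C$. The intersection of the conjugates of this subgroup is abelian and normal in $F$, of index at most $I!$. Neither $n$ nor $C$ depends on $F$. Hence $\Aut(W)$ is strongly Jordan.
\end{proof}

\begin{remark}
Biregularity is used in properties {\bf a} and {\bf b} of Section \ref{admissible}. A birational automorphism may contract a divisor $q^*P$, and then the second formula in \eqref{delta} can fail. This is why the argument does not apply to the non-Jordan groups of \cite{Za1}.
\end{remark}

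\begin{thebibliography}{BZ2}

\bibitem[BZ1]{BZ1} T. Bandman, Yu. G. Zarhin, {\sl Jordan groups and algebraic surfaces}. Transform. Groups {\bf 20} (2015), 327--334.

\bibitem[BZ2]{BZ2} T. Bandman, Yu. G. Zarhin, {\sl Jordan properties of automorphism groups of certain open algebraic varieties}. Transform. Groups {\bf 24} (2019), 721--739. Numbering as in arXiv:1705.07523.

\bibitem[Be]{Be} A. Beauville, {\sl Finite subgroups of $\PGL_2(K)$}. In: Vector Bundles and Complex Geometry, Contemp. Math. {\bf 522}, Amer. Math. Soc., 2010, 23--29.

\bibitem[Co]{Co} B. Conrad, {\sl A modern proof of Chevalley's theorem on algebraic groups}. J. Ramanujan Math. Soc. {\bf 17} (2002), 1--18.

\bibitem[De]{De} O. Debarre, Higher-Dimensional Algebraic Geometry. Springer, New York, 2001.

\bibitem[Ma]{Ma} M. Maruyama, {\sl On automorphism groups of ruled surfaces}. J. Math. Kyoto Univ. {\bf 11} (1971), 89--112.

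\bibitem[MZ]{MZ} S. Meng, D.-Q. Zhang, {\sl Jordan property for non-linear algebraic groups and projective varieties}. Amer. J. Math. {\bf 140} (2018), 1133--1145. Numbering as in arXiv:1507.02230.

\bibitem[Mu]{Mu} D. Mumford, Abelian Varieties. Oxford University Press, London, 1970.

\bibitem[Po]{Po} V. L. Popov, {\sl On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}. In: Affine Algebraic Geometry, CRM Proc. Lecture Notes {\bf 54}, Amer. Math. Soc., 2011, 289--311.

\bibitem[PS]{PS} Yu. Prokhorov, C. Shramov, {\sl Jordan property for groups of birational selfmaps}. Compositio Math. {\bf 150} (2014), 2054--2072.

\bibitem[Za1]{Za1} Yu. G. Zarhin, {\sl Theta groups and products of abelian and rational varieties}. Proc. Edinburgh Math. Soc. {\bf 57} (2014), 299--304.

\bibitem[Za2]{Za2} Yu. G. Zarhin, {\sl Jordan groups and elliptic ruled surfaces}. Transform. Groups {\bf 20} (2015), 557--572.

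\end{thebibliography}
\end{document}
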